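\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\TV}{\operatorname{TV}}

\title{Optimal rates for the Hauptvermutung of causal set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal set theory describes spacetime by a discrete partial order. Its basic conjecture, the Hauptvermutung, asserts that two spacetimes in which the same order embeds faithfully at high density are nearly isometric. We prove this for spatially compact slabs of bounded geometry in every dimension $d\ge2$, and we find the exact order of the error. If the metrics have $\beta$ bounded derivatives and the density is $\rho$, the two spacetimes are diffeomorphic and their metrics agree up to $(\log\rho/\rho)^{\beta/(2\beta+d)}$. This is also the minimax rate for estimating a spacetime from the order relation of a Poisson sample.
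\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
The causal relation of a well-behaved spacetime determines its metric up to a conformal factor \cite{HKM,Malament}, and the volume element fixes this factor. A finite set of events spread with constant density carries a trace of both: the events are ordered by causality, and counting them measures volume. This led Myrheim \cite{Myrheim} and Bombelli, Lee, Meyer and Sorkin \cite{BLMS} to propose that spacetime is a discrete partial order, called a \emph{causal set}.

The proposal makes sense only if one causal set cannot describe two very different spacetimes. An embedding of a causal set in a spacetime is called \emph{faithful} if it respects the order and if the number of points in a causal interval matches its volume up to Poisson fluctuations. The geometry is also required to vary slowly at the scale of the spacing between points. The \emph{Hauptvermutung} of \cite{BLMS} says that two faithful embeddings of the same causal set, at the same density, differ by an approximate isometry; see the survey \cite{Surya}. The conjecture was stated informally, and finding the size of the error is part of the problem.

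It is also a question of geometric inference. One observes a sample from an unknown manifold, without coordinates or distances, and is only told which points precede which. How accurately can the manifold and its metric be recovered?

\paragraph{Contribution.}
We consider spacetimes $M=[0,1]\times\Sigma$, where $\Sigma$ is a closed manifold, whose metrics have $\beta\ge1$ bounded derivatives. Precise definitions are in Section~\ref{sec:background}. Our results can be summarized as follows.

\medskip
\noindent{\bf Theorem (\ref{thm:stab} and \ref{thm:minimax} in Section~\ref{sec:main}).}
{\em Suppose that a causal set embeds faithfully, at a large density $\rho$, in two such spacetimes $(M,g)$ and $(M',g')$. Then they have the same dimension $d$, and there is a diffeomorphism $\Phi:M\to M'$, which nearly carries one embedding to the other, such that
\[
\|\Phi^*g'-g\|_\infty\le C\left(\frac{\log\rho}{\rho}\right)^{\beta/(2\beta+d)} .
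\]
This bound cannot be improved, except for the constant. No estimator based on the order relation of a Poisson sample converges faster in the minimax sense.}
\medskip

For smooth metrics the error is $\rho^{-1/2+o(1)}$. In dimension four it is smaller than the spacing $\rho^{-1/4}$ between the points as soon as $\beta\ge3$.

The method comes from the work of Chazal, Glisse, Labru\`ere and Michel \cite{CGLM} on persistence diagrams. They obtain rates by splitting the problem in three: a deterministic stability theorem for the quantity of interest, a covering argument showing that a sample meets the hypothesis of this theorem, and Le Cam's lemma for optimality. From this point of view the Hauptvermutung is the stability theorem that is missing in the Lorentzian setting, and most of our work goes into proving it.

The proof starts, as in \cite{CGLM}, from the Hausdorff density of the sample. Together with the volumes of intervals, it gives a rough comparison of $M$ and $M'$ of Gromov--Hausdorff type, which rules out large Lorentz boosts. We then pass to a small scale at which both metrics are nearly polynomial. There, finitely many interval volumes determine both the polynomial and the positions of the points, in a Lipschitz way. Because the positions are treated as unknowns, the spacing of the sample does not enter the error.

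\paragraph{Related works.}
Uniqueness in the limit of infinite density was studied by Bombelli and Meyer \cite{BM}. Bombelli \cite{Bombelli} proposed to compare spacetimes through the laws of their random causal sets, and Braun \cite{Braun} proved that equality of these laws for all sample sizes forces an isometry. M\"uller \cite{Muller} examined several precise readings of the conjecture and found that some hold and some fail. Lorentzian Gromov--Hausdorff distances were developed, partly with this question in mind, in \cite{Noldus,MS}. We also recall a 2026 preprint of Madsen, whose statement we have not been able to check, giving an approximate isometry between interiors for embeddings that satisfy additional conditions.

Other works recover particular quantities: proper time from longest chains \cite{BG}, homology from thickened antichains \cite{MRS}, and curvature from counts in small intervals \cite{Myrheim,RSS}. We know of no earlier result giving the optimal error for the metric. Our account of the most recent work may be incomplete, but by our lower bound no estimate under the same hypotheses can have a smaller order. None of the works just cited is used in the proofs.

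Several ingredients are adapted from elsewhere. Reading proper time from the volume of an interval goes back to \cite{Myrheim}. Our rough comparison uses a volume analogue of the strong metric of \cite{Noldus}. Passing from infinitesimal to local rigidity is classical for bar frameworks \cite{AR}. The rate is the familiar one for estimating a function in the uniform norm, where local polynomials and lower bounds with many bumps are standard \cite{Stone,Tsybakov}.

\medskip
Section~\ref{sec:background} contains the definitions. Section~\ref{sec:main} states the stability theorem and its statistical consequences, and Section~\ref{sec:other} treats proper time and curvature. Section~\ref{sec:disc} lists open questions. The proofs are in the Appendix.

\section{Background}\label{sec:background}

\subsection{Spacetimes of bounded geometry}

Let $\Sigma$ be a closed connected smooth Riemannian manifold of dimension $d-1\ge1$, and let $M=[0,1]\times\Sigma$, with points $(t,z)$. The product Riemannian metric serves only as a reference: distances, balls and $C^k$ norms on $M$ are taken with respect to it.

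For an integer $\beta\ge1$ and for $L\ge1$, let $\cG(\Sigma,\beta,L)$ be the set of smooth Lorentzian metrics $g$ on $M$ such that
\begin{equation}\label{eq:class}
\|g\|_{C^\beta}\le L,\qquad g(\partial_t,\partial_t)\le-1/L,\qquad g(v,v)\ge|v|^2/L\quad\text{whenever }dt(v)=0 .
\end{equation}
The field $\partial_t$ is future directed. By the splitting theorem of \cite{BS}, a globally hyperbolic spacetime with compact Cauchy surfaces is exhausted by slabs of this form, for suitable values of $L$.

We write $x\preceq y$ if $x=y$ or if a future directed causal curve goes from $x$ to $y$. We add two symbols with $-\infty\preceq x\preceq+\infty$ for all $x$. The \emph{intervals} of $M$ and their volumes are
\[
J(p,q)=\{x\in M:\ p\preceq x\preceq q\},\qquad V(p,q)=\vol_g J(p,q),
\]
for $p\in M\cup\{-\infty\}$ and $q\in M\cup\{+\infty\}$. These are the causal diamonds, including those cut off by the boundary of the slab. The \emph{time separation} $\tau_g(x,y)$ is the supremum of the proper times of causal curves from $x$ to $y$, and is zero if there is none.

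We denote by $\eta$ the Minkowski metric on $\R^d$ and set $e_0=(1,0,\dots,0)$. For every constant Lorentzian metric on $\R^d$ one has $V=\zeta_d\,\tau^d$, where $\zeta_d>0$ depends only on $d$.

\subsection{Causal sets and faithful embeddings}

In this paper a causal set is a finite partially ordered set $(\cC,\preceq)$.

\begin{definition}\label{def:faithful}
A map $i\mapsto x_i$ from $\cC$ to $(M,g)$ is a \emph{$K$-faithful embedding at density $\rho$} if
\begin{enumerate}
\item $i\preceq j$ if and only if $x_i\preceq x_j$;
\item for every interval $J$ of $M$,
\[
\big|\#\{i: x_i\in J\}-\rho\vol_g J\big|\le K\left(\sqrt{\rho\,\vol_g J\,\log\rho}+\log\rho\right).
\]
\end{enumerate}
\end{definition}

The requirement of \cite{BLMS} that the geometry vary slowly is expressed by \eqref{eq:class}, with $\rho$ large. A \emph{sprinkling} at density $\rho$ is a Poisson process on $M$ with intensity $\rho\vol_g$. Its causal set is obtained by keeping the order of the points and forgetting their positions. The logarithms in the definition allow a sprinkling to satisfy the condition for all intervals at once.

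Throughout the paper we set
\begin{equation}\label{eq:scales}
\e=\left(\frac{\log\rho}{\rho}\right)^{1/2},\qquad h=\left(\frac{\log\rho}{\rho}\right)^{1/(2\beta+d)},\qquad \delta=h^\beta,\qquad\text{so that }\ \e=\delta h^{d/2}.
\end{equation}

\section{Spacetime estimation from a causal set}\label{sec:main}

\subsection{From faithful embeddings to approximate isometries}

Our main result is deterministic. The two spacetimes are not assumed to have the same topology or the same dimension.

\begin{theorem}\label{thm:stab}
Given $\Sigma,\Sigma',\beta,L$ and $K$, there are constants $\rho_0$ and $C$ with the following property. Let $g\in\cG(\Sigma,\beta,L)$ and $g'\in\cG(\Sigma',\beta,L)$. Let $i\mapsto x_i$ and $i\mapsto x_i'$ be $K$-faithful embeddings of one causal set in $(M,g)$ and $(M',g')$ at density $\rho\ge\rho_0$. Then $M$ and $M'$ have the same dimension, and there is a $C$-bi-Lipschitz diffeomorphism $\Phi:M\to M'$, preserving time orientation, such that
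\[
\max_i\ \dist(\Phi(x_i),x_i')\le Ch^{\beta+1}
\qquad\text{and}\qquad
\|\Phi^*g'-g\|_{C^k}\le Ch^{\beta-k}\quad(0\le k\le\beta).
\]
\end{theorem}

\subsection{Convergence for sprinklings}

A covering argument shows that random samples satisfy the hypothesis.

\begin{proposition}\label{prop:sprinkle}
For $\rho\ge\rho_0(\Sigma,\beta,L)$ and every $g\in\cG(\Sigma,\beta,L)$, a sprinkling at density $\rho$ is $10d$-faithful with probability at least $1-\rho^{-2}$.
\end{proposition}

An \emph{estimator} assigns a metric on $M$ to each isomorphism class of causal sets. There are countably many classes, so no measurability question arises. Let $\widehat g_\rho$ be any metric of $\cG=\cG(\Sigma,\beta,L)$ in which the observed causal set has a $10d$-faithful embedding at density $\rho$, and an arbitrary metric if there is none. Since a metric can be recovered only up to diffeomorphism, we use the loss
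\[
\Delta_A(g,g')=1\wedge\inf\big\{\|\Phi^*g'-g\|_\infty:\ \Phi\text{ an $A$-bi-Lipschitz diffeomorphism of }M\big\}.
\]
Theorem~\ref{thm:stab} and Proposition~\ref{prop:sprinkle} give $\Delta_A(g,\widehat g_\rho)\le C\delta$ with probability at least $1-\rho^{-2}$, for every $A$ larger than a constant $A_0(\Sigma,\beta,L)$.

\subsection{Optimal rate of convergence}

\begin{theorem}\label{thm:minimax}
\begin{enumerate}
\item For every $\Sigma,\beta,L$, every $A\ge A_0$ and all large $\rho$,
\[
\sup_{g\in\cG}\ \E\,\Delta_A(g,\widehat g_\rho)\le C\left(\frac{\log\rho}{\rho}\right)^{\beta/(2\beta+d)}.
\]
\item Let $\Sigma$ be the flat torus $\R^{d-1}/\mathbb Z^{d-1}$ and let $L\ge L_0(d,\beta)$. For every $A\ge1$ there is $c>0$ such that, for all large $\rho$ and every estimator $\widehat g$,
\[
\sup_{g\in\cG}\ \E\,\Delta_A(g,\widehat g)\ge c\left(\frac{\log\rho}{\rho}\right)^{\beta/(2\beta+d)}.
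\]
Moreover, some causal set has $10d$-faithful embeddings at density $\rho$ in two metrics $g,g'\in\cG$ with $\Delta_A(g,g')\ge c\delta$.
\end{enumerate}
\end{theorem}

The last statement shows that the uniform bound in Theorem~\ref{thm:stab} is sharp, logarithm included. The proof of the lower bound also applies to estimators that are given the coordinates of the points and the conformal class. Withholding this information therefore costs only a constant factor.

\subsection{Confidence sets for the metric}

Consider all the metrics of $\cG$ in which the observed causal set embeds $10d$-faithfully. By Proposition~\ref{prop:sprinkle} this set contains the true metric with probability at least $1-\rho^{-2}$. By Theorem~\ref{thm:stab}, any two of its members are within $C\delta$ of each other for $\Delta_A$. It is thus a confidence set whose size has the order of the minimax risk.

\section{Proper time and curvature}\label{sec:other}

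Theorem~\ref{thm:stab} also controls quantities that are defined without a reference metric.

\begin{corollary}\label{cor:tau}
Under the assumptions of Theorem~\ref{thm:stab},
\[
\sup_{x,y\in M}\big|\tau_{g'}(\Phi(x),\Phi(y))^2-\tau_g(x,y)^2\big|\le C\delta .
\]
If $\beta\ge3$, the curvature tensors of $\Phi^*g'$ and $g$ differ by at most $Ch^{\beta-2}$, and so do their scalar curvatures.
\end{corollary}

In particular $\Phi$ distorts time separations by at most $C\sqrt\delta$. This bounds the Lorentzian Gromov--Hausdorff distance between the two spacetimes, defined as in \cite{MS} by the smallest distortion of a correspondence.

\section{Discussion and future works}\label{sec:disc}

We have proved the Hauptvermutung for spatially compact slabs, with constants that depend on the bounds \eqref{eq:class} and on the reference manifolds. Spacetimes with singularities or timelike boundaries are not covered. It would be interesting to have constants that depend on the local geometry alone. The difficulty is the noncompactness of the Lorentz group: we bound the boosts between two embeddings by means of intervals of macroscopic size.

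We do not claim that the bounds of Corollary~\ref{cor:tau} are optimal. Time separation is an integral along a curve, so local errors may partly cancel. Finally, $\widehat g_\rho$ is defined by a search over all metrics of the class, and we leave open whether an efficient algorithm attains the same rate.

\appendix

\section{Le Cam's lemma}

We use the version in which one hypothesis is a mixture; see \cite{Yu,Tsybakov}.

\begin{lemma}\label{lem:lecam}
Let $P_0,\dots,P_m$ be the laws of the data under parameters $g_0,\dots,g_m$, and let $\bar P=m^{-1}\sum_{k\ge1}P_k$. Suppose that, for each $k\ge1$, no decision has loss less than $s$ under both $g_0$ and $g_k$. Then every estimator has expected loss at least $\frac s2(1-\TV(P_0,\bar P))$ under one of the parameters.
\end{lemma}

\begin{proof}
Let $E$ be the event that the loss under $g_0$ is less than $s$. The largest risk is at least $s\max(P_0(E^c),\bar P(E))$, and $P_0(E^c)+\bar P(E)\ge1-\TV(P_0,\bar P)$.
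\end{proof}

\section{Proofs}

The constants $c,C$ depend only on the fixed parameters. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\rho\to\infty$ and are uniform in the metrics, the embeddings and the points considered. We use time reversal freely.

By \eqref{eq:class}, every future causal vector $v$ satisfies
\begin{equation}\label{eq:speed}
|v|\le C\,dt(v),\qquad g(v,\partial_t)\le-c\,dt(v).
\end{equation}
Vectors within an angle $c$ of $\partial_t$ are timelike, and $\vol_g$ is comparable to the reference volume. Hence every ball of radius $s\le1$ in $M$ contains an interval of volume at least $cs^d$, and $V(-\infty,x)$ is comparable to $t(x)^d$.

We extend $g$ smoothly to $M^+=[-c,1+c]\times\Sigma$, so that \eqref{eq:class} still holds with a larger constant, and we do the same for $g'$. Since $t$ increases along causal curves, this does not change the intervals with both endpoints in $M$. The quantities $V(-\infty,x)$ and $V(x,+\infty)$ always refer to $M$.

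A \emph{flat chart} at $x\in M$ consists of $t-t(x)$ and normal coordinates on $\Sigma$, followed by a linear map that turns $g(x)$ into $\eta$ and whose time coordinate is a positive multiple of $t-t(x)$. These charts and their inverses have uniformly bounded derivatives of every order. To \emph{blow up} a chart by $r$ is to divide the coordinates by $r$ and the metric by $r^2$. Volumes are then divided by $r^d$.

\subsection{Volumes of intervals}

For a point $p$ in a slab $[t_0,t_1]\times S$, let $T_{g,p}(z)$ be the infimum of the times $t$ such that $p\preceq(t,z)$, and $t_1$ if there is none. Up to a null set, the future of $p$ is the region above the graph of $T_{g,p}$.

\begin{lemma}\label{lem:lip}
Let $g,\tilde g$ be continuous metrics on a slab of bounded height, with $S=\Sigma$ or $S=\R^{d-1}$. Assume that both are bounded by $L$ and satisfy the last two conditions of \eqref{eq:class}, and that $g$ is $L$-Lipschitz. If $\|g-\tilde g\|_\infty$, $\dist(p,\tilde p)$ and $\dist(q,\tilde q)$ are at most $s$, then
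\[
\|T_{g,p}-T_{\tilde g,\tilde p}\|_\infty\le Cs\qquad\text{and}\qquad|V_g(p,q)-V_{\tilde g}(\tilde p,\tilde q)|\le Cs .
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is small. Let $(g_1,p_1)$ and $(g_2,p_2)$ be the pairs $(g,p)$ and $(\tilde g,\tilde p)$, in either order. Let $\gamma(u)=(u,z(u))$ be a $g_1$-causal curve starting at $p_1$, with tangent $v$. Delay it by
\[
\sigma(u)=Bs\,e^{B(u-t_0)},
\]
where $B$ is a large constant. The new curve $\bar\gamma(u)=(u+\sigma(u),z(u))$ has tangent $\bar v=v+B\sigma\partial_t$. The metric $g_2$ at $\bar\gamma(u)$ differs from $g_1$ at $\gamma(u)$ by at most $2s+L\sigma\le C\sigma$. If $s$ is so small that $B\sigma\le1$, then \eqref{eq:speed} gives
\[
g_2(\bar v,\bar v)\le g_1(\bar v,\bar v)+C\sigma\le-2cB\sigma+C\sigma<0 .
\]
For $B$ large, the initial point of $\bar\gamma$ is also in the $g_2$-future of $p_2$. So $T_{g_2,p_2}\le T_{g_1,p_1}+Cs$; this is trivially true as well when $\bar\gamma$ leaves the slab. The first bound follows. The second follows from the first, from its analogue for pasts, and from the fact that the volume forms differ by $O(s)$.
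\end{proof}

We will apply the lemma in blown-up charts, where the metrics are close to $\eta$ on any fixed box. By \eqref{eq:speed}, only such a box is involved.

The next lemma is a converse: interval volumes separate points at a linear rate.

\begin{lemma}\label{lem:sep}
For all $x,y\in M$ there is a ball of radius $c$ in $M$ on which one of the functions $p\mapsto|V(x,p)-V(y,p)|$ and $p\mapsto|V(p,x)-V(p,y)|$ is at least $c\dist(x,y)$.
\end{lemma}

\begin{proof}
We choose a small constant $r$, and then $s_0$ much smaller than $r$.

Suppose first that $\dist(x,y)\le s_0$. We may assume $t(x)\le1/2$. Blow up a flat chart at $x$ by $r$. Then $x=0$, the number $\sigma=|y|$ is small, and the metric $g_r$ is $Cr$-Lipschitz with $g_r(0)=\eta$. For $p\in B(e_0,1/4)$,
\[
\tau_\eta(x,p)^2-\tau_\eta(y,p)^2=-2\eta(p,y)+O(\sigma^2).
\]
The linear form $\eta(\cdot,y)$ has Euclidean norm $\sigma$, so its absolute value is at least $\sigma/8$ on some ball of radius $1/16$ inside $B(e_0,1/4)$. For $p$ in this ball, the ratio $\lambda=\tau_\eta(x,p)/\tau_\eta(y,p)$ satisfies $|\lambda-1|\ge c\sigma$.

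Let $H$ be an affine map with $H^*\eta=\lambda^2\eta$ that fixes $p$, sends $y$ to $x$, and has linear part within $C\sigma$ of the identity. Since $g_r-\eta$ and its Lipschitz constant are $O(r)$, we have $H^*g_r=\lambda^2g_r+O(r\sigma)$. Lemma~\ref{lem:lip} gives
\[
V_{g_r}(x,p)=V_{H^*g_r}(y,p)=\lambda^dV_{g_r}(y,p)+O(r\sigma),
\]
with constants independent of $r$. As $V_{g_r}(y,p)\ge c$, the two volumes differ by at least $c\sigma$ once $r$ is small enough. Scaling back proves the claim.

Suppose now that $\dist(x,y)>s_0$, and say $t(x)\le t(y)$. If $t(x)\le1/2$, let $p$ range over a ball of radius $cs_1$ around $x+s_1\partial_t$, where $s_1$ is a small multiple of $s_0$. Then $V(x,p)\ge c$. On the other hand $V(y,p)=0$, because $y\preceq p$ would imply $\dist(x,y)\le Cs_1$ by \eqref{eq:speed}. If $t(x)>1/2$, use points slightly in the past of $y$ instead.
\end{proof}

\subsection{A rough comparison of the two embeddings}

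From here to Section~\ref{sec:glue} we work under the assumptions of Theorem~\ref{thm:stab}. The $x_i$ and $x_i'$ are called sample points.

Corresponding intervals contain the same number of sample points. Let $V=V(x_i,x_j)$ and $V'=V'(x_i',x_j')$, where an endpoint may be $\pm\infty$. Definition~\ref{def:faithful} gives $|V-V'|\le K(\e\sqrt V+\e\sqrt{V'}+2\e^2)$, and therefore
\begin{equation}\label{eq:match}
\Big|\sqrt{V(x_i,x_j)}-\sqrt{V'(x_i',x_j')}\Big|\le C\e .
\end{equation}

\begin{lemma}\label{lem:rough}
The dimensions of $M$ and $M'$ are equal. The sample points are $o(h)$-dense in $M$ and in $M'$. For all $i,j$,
\begin{equation}\label{eq:rough}
\dist(x_i',x_j')\le C\dist(x_i,x_j)+o(h),\qquad t'(x_i')\le C\,t(x_i)+o(h).
\end{equation}
The same holds for $1-t$ and $1-t'$, and with the roles of $M$ and $M'$ exchanged.
\end{lemma}

\begin{proof}
An interval of volume at least $C\e^2$ contains a sample point. So the sample is $C\e^{2/d}$-dense in $M$, and likewise in $M'$ with its dimension $d'$.

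Apply Lemma~\ref{lem:sep} to $x_i',x_j'$, and take a sample point $x_k'$ in the resulting ball. Up to time reversal, \eqref{eq:match} and Lemma~\ref{lem:lip} give
\[
c\dist(x_i',x_j')\le|V(x_i,x_k)-V(x_j,x_k)|+C\e\le C\dist(x_i,x_j)+C\e .
\]
The symmetric inequality holds too. For fixed small $r$ and large $\rho$, there are at least $cr^{-d}$ sample points in $M$ at mutual distances at least $r$. Their counterparts are $cr$-separated, so $cr^{-d}\le Cr^{-d'}$. Taking $r$ small enough gives $d\le d'$, and $d=d'$ by symmetry.

With an endpoint at $-\infty$, \eqref{eq:match} gives $t'(x_i')\le Ct(x_i)+C\e^{2/d}$. It remains to note that $\e\le\e^{2/d}=h\delta^{2/d}=o(h)$.
\end{proof}

\subsection{A rigid finite configuration}

Let $\cP$ be the finite-dimensional space of symmetric matrices $a(x)$ whose entries are polynomials of degree less than $\beta$ on $\R^d$ and which satisfy $a_{\mu\nu}(x)x^\nu=0$. Linear changes of coordinates preserve $\cP$. For a vector field $v$, with indices lowered by $\eta$, we have $(\Lie_v\eta)_{\mu\nu}=\partial_\mu v_\nu+\partial_\nu v_\mu$.

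\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item For $k\ge1$, the map $v\mapsto(\Lie_v\eta)_{\mu\nu}x^\nu$ is a bijection of the space of homogeneous polynomial fields of degree $k+1$.
\item At each point of $M$ there is a chart, tangent to a flat chart, in which $g=\eta+a+O(|x|^\beta)$ with $a\in\cP$ bounded. These charts and their inverses have uniformly bounded derivatives of every order on a neighborhood of fixed size.
\end{enumerate}
\end{lemma}

\begin{proof}
By Euler's identity, $(\Lie_v\eta)_{\mu\nu}x^\nu=kv_\mu+\partial_\mu(x^\nu v_\nu)$. If this vanishes, contraction with $x^\mu$ gives $(2k+2)x^\nu v_\nu=0$, and then $v=0$. So the map is injective, hence bijective.

Substituting $x+v(x)$ for $x$ adds $\Lie_v\eta$ to the Taylor term of degree $k$ of the metric, and leaves the lower terms unchanged. Starting from a flat chart, we can therefore bring the terms of degree $k=1,\dots,\beta-1$ into $\cP$ one after the other. All coefficients are bounded in terms of $L$.
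\end{proof}

We call these charts \emph{normal}. Composition with a bounded Lorentz transformation preserves the expansion of $g$ and the bounds.

For a small symmetric polynomial matrix $a$ of degree less than $\beta$, not necessarily in $\cP$, let $W(a;p,q)$ be the volume of the interval from $p$ to $q$ for the metric $\eta+a$. We call $(p,q)$ a \emph{timelike pair} if $q-p$ is future timelike for $\eta$.

The function $W$ is smooth near $(0;p,q)$ for every timelike pair. Indeed, for small $a$ a large ball is a convex normal neighborhood, so the two solid light cones are the images of flat cones under exponential maps \cite[Chapter 14]{ONeill}. These maps are diffeomorphisms depending smoothly on $(a,p,q)$, and the boundaries of the two cones meet transversally. A partition of unity then writes $W$ as a sum of integrals of smooth functions over fixed domains.

Fix $R\ge4$. Let $q_l=(10R,z_l)$ for $l=1,\dots,d$, where the $z_l$ are affinely independent points of the unit ball of $\R^{d-1}$. For $|p|\le2R$ the vectors $q_l-p$ are timelike and form a basis. Since $W(0;p,q)=\zeta_d\tau_\eta(p,q)^d$, it follows that
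\begin{equation}\label{eq:coords}
p\mapsto\big(W(0;p,q_l)\big)_{l\le d}\quad\text{has an invertible differential for }|p|\le2R .
\end{equation}

Let $U$ be the open ball $B(3e_0,1)$. For a finite set $F\subset U\cup\{q_1,\dots,q_d\}$, let $\Theta_F$ be the following map, defined near $(0,F)$ in $\cP\times(\R^d)^F$. It sends $a$ and the positions $(y_p)_{p\in F}$ to the numbers $W(a;y_p,y_q)$, where $(p,q)$ runs over the timelike pairs in $F\cup\{0\}$ and $y_0=0$.

\begin{lemma}\label{lem:rigid}
There is such a set $F$, containing $q_1,\dots,q_d$, with the following property. If $(a,v)$ is in the kernel of the differential of $\Theta_F$ at $(0,F)$, then $a=0$ and $v$ is the restriction to $F$ of an infinitesimal Lorentz transformation.
\end{lemma}

\begin{proof}
To each timelike pair corresponds the linear equation
\begin{equation}\label{eq:lin}
dW_{(0;p,q)}\big(a,v(p),v(q)\big)=0,
\end{equation}
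where $v(0)=0$. Let $\xi=(a,v(q_1),\dots,v(q_d))$. By \eqref{eq:coords}, the equations of the pairs $(p,q_l)$ determine a value $v(p)=v_\xi(p)$ at every $p\in U$, which is linear in $\xi$ and smooth in $p$.

The equation of each timelike pair in $U\cup\{0\}$ then becomes a linear condition on $\xi$. As $\xi$ lies in a finite-dimensional space, finitely many of these conditions imply all the others. Let $F$ consist of their nonzero endpoints and of the $q_l$. An element of the kernel now extends to a smooth field $v$ on $U$ that satisfies \eqref{eq:lin} for all the pairs mentioned.

Take $p\in U$, a future timelike vector $u$, and $q=p+su$. By scaling,
\[
W(a;p,p+su)=s^d\,W\big(a(p+s\,\cdot);0,u\big).
\]
For constant $a$ we have $W(a;0,u)=\zeta_d\,(-(\eta+a)(u,u))^{d/2}$. Dividing \eqref{eq:lin} by $s^d$ and letting $s\to0$, we obtain $(a+\Lie_v\eta)_p(u,u)=0$. The timelike vectors form an open set, so
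\[
a+\Lie_v\eta=0\quad\text{on }U .
\]
The second derivatives of $v$ are linear combinations of the first derivatives of $\Lie_v\eta$. Hence $v$ agrees on $U$ with a polynomial. Since $a\in\cP$, Lemma~\ref{lem:normal}(1) shows that its homogeneous parts of degree at least two vanish. Then $a$ is constant, and so $a=0$ by the definition of $\cP$.

Thus $v(p)=Xp+b$ on $U$, where $X$ is an infinitesimal Lorentz transformation. The pairs $(0,p)$ give $\eta(b,p)=0$ for all $p\in U$, so $b=0$. The pairs $(p,q_l)$ give $\eta(v(q_l)-Xq_l,\,q_l-p)=0$ for all $p\in U$, so $v(q_l)=Xq_l$.
\end{proof}

\subsection{Local approximate isometries}

\begin{proposition}\label{prop:local}
Fix $R_0\ge1$. For each $o\in\cC$ there is a diffeomorphism $P_o$ from the ball $B(x_o,R_0h)\subset M^+$ onto an open subset of $M'^+$, preserving time orientation, with $\|P_o\|_{C^{\beta+1}}\le C$ and $|(DP_o)^{-1}|\le C$, such that on this ball
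\begin{equation}\label{eq:local}
|P_o^*g'-g|\le C\delta\qquad\text{and}\qquad\dist(P_o(x_i),x_i')\le Ch\delta .
\end{equation}
\end{proposition}

\begin{proof}
Reversing time in both spacetimes if needed, we assume $t(x_o)\le1/2$. Take normal charts $\kappa$ at $x_o$ and $\kappa'$ at $x_o'$, and blow them up by $h$. Let $y_i$ and $y_i'$ be the coordinates of the sample points. Choose $R\ge4$ so that $B(x_o,R_0h)$ is mapped into $B(0,R)$.

On bounded sets, the two metrics are $\eta+a+O(\delta)$ and $\eta+a'+O(\delta)$, where $a,a'\in\cP$ are $O(h)$. By Lemma~\ref{lem:rough}, $y_i'$ is bounded when $y_i$ is, and every fixed point in the timelike future of $0$ is within $o(1)$ of some $y_i$. Since $\e=\delta h^{d/2}$, \eqref{eq:match} and Lemma~\ref{lem:lip} give
\begin{equation}\label{eq:W}
W(a;y_i,y_j)=W(a';y_i',y_j')+O(\delta)\qquad\text{for bounded }y_i,y_j .
\end{equation}

\emph{Step 1: alignment up to $o(1)$.} By \eqref{eq:W} and Lemma~\ref{lem:lip}, $\tau_\eta(y_i,y_j)=\tau_\eta(y_i',y_j')+o(1)$. Fix $d+1$ affinely independent points that form a timelike chain and lie in the timelike future of every point of the closed ball of radius $20R$. Let $w_0,\dots,w_d$ be sample points within $o(1)$ of them, with counterparts $w_0',\dots,w_d'$.

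By polarization, the vectors $w_l-w_0$ and the vectors $w_l'-w_0'$ have the same Gram matrix for $\eta$, up to $o(1)$. So there is a bounded Poincar\'e transformation $\Pi$, preserving time orientation, with $\Pi w_l=w_l'+o(1)$. The differences
\[
\eta(y-w_l,y-w_l)-\eta(y-w_0,y-w_0),\qquad l=1,\dots,d,
\]
are affine coordinates of $y$. Hence $y_i'=\Pi y_i+o(1)$ whenever $|y_i|\le20R$. Taking $i=o$ shows that the translation part of $\Pi$ is $o(1)$. After composing $\kappa'$ with a bounded Lorentz transformation, we have $y_i'=y_i+o(1)$ for these points.

\emph{Step 2: the metric and the reference points.} Let $F$ be given by Lemma~\ref{lem:rigid}. Choose a sample point within $o(1)$ of each point of $F$. This gives two configurations $y_F,y_F'\in(\R^d)^F$, both within $o(1)$ of $F$.

Let $S$ be a linear complement, in $(\R^d)^F$, of the tangent space at $F$ to the Lorentz orbit of $F$. By the inverse function theorem, we can compose each chart with a Lorentz transformation within $o(1)$ of the identity so that $y_F$ and $y_F'$ lie in $F+S$. We keep the same notation in the new charts.

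By Lemma~\ref{lem:rigid}, the restriction of $\Theta_F$ to $\cP\times(F+S)$ has an injective differential at $(0,F)$. It is therefore bi-Lipschitz on a fixed neighborhood of this point, and \eqref{eq:W} gives
\[
|a-a'|+|y_F-y_F'|\le C\delta .
\]

\emph{Step 3: the other points.} Let $\bar q_l$ be the point of $y_F$ near $q_l$, and let $x_i\in B(x_o,R_0h)$. By \eqref{eq:W} and Step 2,
\[
W(a;y_i,\bar q_l)=W(a;y_i',\bar q_l)+O(\delta),\qquad l=1,\dots,d .
\]
Since $y_i'=y_i+o(1)$, \eqref{eq:coords} implies $y_i'=y_i+O(\delta)$. The map $P_o=\kappa'^{-1}\circ\kappa$ has all the required properties.
\end{proof}

\subsection{The boundary}

We will use the following fact. Let $f$ be bounded in $C^{\beta+1}$ on a ball of radius $Ch$, and let $|f|\le Ch^{\beta+1}$ on a set that is $o(h)$-dense in a sub-ball of radius $ch$. Then, on the whole ball,
\begin{equation}\label{eq:interp}
|\nabla^kf|\le Ch^{\beta+1-k}\qquad(0\le k\le\beta+1).
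\end{equation}
To see this, replace $f$ by its Taylor polynomial of degree $\beta$, rescale by $h$, and use the equivalence of norms on polynomials of degree at most $\beta$.

\begin{lemma}\label{lem:boundary}
The maps $P_o$ can be chosen so that the conclusions of Proposition~\ref{prop:local} hold on $B(x_o,10h)$ and so that, on $B(x_o,2h)$, they send the sets $\{t=0\}$, $\{0<t<1\}$ and $\{t=1\}$ into the corresponding subsets of $M'$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:local} with $R_0$ a large constant. If $5h<t(x_o)<1-5h$ there is nothing to change. Indeed, each point of $B(x_o,2h)$ is within $o(h)$ of a sample point whose counterpart is at distance at least $ch$ from $\partial M'$, by Lemma~\ref{lem:rough}.

By time reversal, it remains to treat the case $t(x_o)\le5h$. Put $\varphi=t'\circ P_o$. The vector $DP_o(\partial_t)$ is future timelike and has length at least $c$, so $\partial_t\varphi\ge c$. By Lemma~\ref{lem:rough} and \eqref{eq:local}, $\varphi=o(h)$ on $\{t=0\}$.

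Work in a flat chart at the boundary point below $x_o$, blown up by $h$. There the region $\{\varphi\ge0\}$ has the form $\{t\ge b(z)\}$ with $b=o(1)$. Before the blow-up, this graph is bounded in $C^{\beta+1}$. Hence $b=b_0+O(\delta)$, where $b_0$ is a polynomial of degree at most $\beta$ with norm $|b_0|=o(1)$.

Let $x_i$ be a sample point with coordinates $(t_i,z_i)\in B(e_0,1/2)$, and let $J_i$ be its past in $M^+$. For $R_0$ large, the relevant part of $J_i$ lies well inside the domain of $P_o$. In the blown-up units, \eqref{eq:local} and Lemma~\ref{lem:lip} give
\[
V(-\infty,x_i)=\vol\big(J_i\cap\{t\ge0\}\big),\qquad V'(-\infty,x_i')=\vol\big(J_i\cap\{t\ge b\}\big)+O(\delta).
\]
These two numbers differ by $O(\delta)$, by \eqref{eq:match}. The metric is $\eta+o(1)$ and $b=o(1)$. So, for $z$ outside an $o(1)$-neighborhood of the sphere $|z-z_i|=t_i$, the segment from $(0,z)$ to $(b(z),z)$ lies in $J_i$ if $|z-z_i|<t_i$ and misses $J_i$ otherwise. It follows that
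\[
\int_{|z-z_i|\le t_i}b_0(z)\,dz=O(\delta)+o(1)\,|b_0| .
\]
Averaging over balls of a fixed radius preserves the leading term of a polynomial. Hence the supremum of the absolute value of the left side, over all centers and radii with $(t_i,z_i)\in B(e_0,1/2)$, is a norm of $b_0$. Restricting this supremum to the $o(1)$-dense sample changes it by $o(1)|b_0|$. We conclude that $|b_0|\le C\delta$.

In the original coordinates this means that $\varphi(0,z)=O(h^{\beta+1})$ for $(0,z)$ within $20h$ of $x_o$. By \eqref{eq:interp}, the gradient of this function of $z$ is $O(\delta)$. We replace the time component of $P_o$ by $\varphi(t,z)-\varphi(0,z)$. The estimates of Proposition~\ref{prop:local} persist. The new time component vanishes for $t=0$, increases with $t$, and is $O(h)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:glue}

Choose a maximal $h$-separated family $(x_o)_{o\in\mathcal O}$ of sample points. The balls $B(x_o,3h/2)$ cover $M$. Let $(\theta_o)$ be a smooth partition of unity on $M$, with $\theta_o$ supported in $B(x_o,2h)$ and $|\nabla^k\theta_o|\le Ch^{-k}$ for $k\le\beta+1$. The supports have bounded overlap.

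Embed $\Sigma'$ in some $\R^N$. Let $\pi$ be the product of the identity of $\R$ with a smooth retraction of a tubular neighborhood onto $\Sigma'$. We define
\[
\Phi=\pi\Big(\sum_{o\in\mathcal O}\theta_oP_o\Big).
\]

If $o,\tilde o\in\mathcal O$ and $\dist(x_o,x_{\tilde o})\le4h$, then $P_o-P_{\tilde o}=O(h^{\beta+1})$ at all sample points of $B(x_o,3h)$, by \eqref{eq:local}. So \eqref{eq:interp} applies to this difference. On $B(x_o,2h)\cap M$, write the sum as $P_o+\sum_{\tilde o}\theta_{\tilde o}(P_{\tilde o}-P_o)$. We find that $\Phi$ is well defined and that
\[
|\Phi-P_o|\le Ch^{\beta+1},\qquad|D\Phi-DP_o|\le C\delta,\qquad\|\Phi\|_{C^{\beta+1}}\le C .
\]
With \eqref{eq:local}, this gives $\dist(\Phi(x_i),x_i')\le Ch^{\beta+1}$ and $\|\Phi^*g'-g\|_\infty\le Ch^\beta$. The tensor $\Phi^*g'-g$ is bounded in $C^\beta$, so the bounds in $C^k$ follow by interpolation.

It remains to check that $\Phi$ is a diffeomorphism. Its differential is uniformly invertible and preserves time orientation. By Lemma~\ref{lem:boundary}, it maps the boundary of $M$ to the boundary of $M'$ and the interior to the interior. It is thus a local diffeomorphism of manifolds with boundary. Its image is open and closed in the connected manifold $M'$, so it is onto.

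Suppose that $\Phi(x)=\Phi(y)$, and take sample points $x_i,x_j$ within $o(h)$ of $x,y$. Then $\dist(x_i',x_j')=o(h)$, so $\dist(x,y)=o(h)$ by Lemma~\ref{lem:rough}. At such distances $\Phi$ is injective, because it is bounded in $C^2$ and its differential is uniformly invertible. Hence $x=y$. The bounds on $D\Phi$ and its inverse show that $\Phi$ is $C$-bi-Lipschitz. \qed

\subsection{Proof of Proposition~\ref{prop:sprinkle}}

Cover $M$ by at most $C\rho^d$ balls of radius $1/\rho$. Fix two of them, either of which may be replaced by $\pm\infty$. By Lemma~\ref{lem:lip}, all intervals with endpoints in these balls lie between two Borel sets whose volumes differ by at most $C/\rho$. This produces at most $C\rho^{2d}$ sets.

A Poisson variable $Z$ with mean $\mu$ satisfies $|Z-\mu|\le\sqrt{2\mu u}+u$ with probability at least $1-2e^{-u}$. Apply this to the number of points in each of these sets, with $u=(2d+3)\log\rho$. For large $\rho$, all the inequalities hold with probability at least $1-\rho^{-2}$. On this event, the number of points in any interval $J$ differs from $\rho\vol_gJ$ by at most
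\[
\sqrt{2(\rho\vol_gJ+C)u}+u+C\le10d\left(\sqrt{\rho\vol_gJ\,\log\rho}+\log\rho\right).\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:minimax}}

\subsubsection*{Upper bound}

If the sprinkling is $10d$-faithful, its causal set embeds faithfully in both $g$ and $\widehat g_\rho$, and Theorem~\ref{thm:stab} applies. Otherwise the loss is at most one. The risk is thus at most $C\delta+\rho^{-2}\le C\delta$.

\subsubsection*{Lower bound}

Let $D$ be the Minkowski interval from $0$ to $e_0$. Fix a smooth nonzero function $\psi$ with values in $[0,1]$, supported in the interior of $D$ and away from the segment $[0,e_0]$. Choose $m\ge ch^{-d}$ points $p_k\in M$ such that the diamonds $p_k+hD$ are disjoint and contained in $M$. Set
\[
g_0=\eta,\qquad g_k=\Big(1-\alpha\delta\,\psi\Big(\frac{x-p_k}{h}\Big)\Big)^{2/d}\eta\qquad(1\le k\le m),
\]
where $\alpha>0$ is a small constant. Since $\delta=h^\beta$, these metrics belong to $\cG$. They all have the same causal order.

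\emph{Separation.} Let $p_k^+=p_k+he_0$. Passing from $\eta$ to $g_k$ lengthens no causal curve and does not change the segment from $p_k$ to $p_k^+$. Hence
\begin{equation}\label{eq:defect}
\tau_{g_k}(p_k,p_k^+)=h,\qquad V_{g_k}(p_k,p_k^+)=h^d\Big(\zeta_d-\alpha\delta\int\psi\Big).
\end{equation}
Suppose that some metric has loss less than $s\le\delta$ under both $g_0$ and $g_k$. Composing one diffeomorphism with the inverse of the other, we get an $A^2$-bi-Lipschitz diffeomorphism $\Psi$ such that $G=\Psi^*g_k=\eta+O(s)$. Here the constants may depend on $A$. Let $p,q$ be the preimages of $p_k,p_k^+$, in the order of increasing $t$. They are at distance at most $A^2h$.

Consider the constant metrics $\eta_\pm=\eta\mp Cs\,dt^2$. For a suitable $C$, we have $\eta_+\le G\le\eta_-$ on all vectors that are causal for one of these three metrics. The time separations $\tau_\pm$ of $p$ and $q$ for $\eta_\pm$ therefore satisfy
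\[
\tau_-\le\tau_G(p,q)=h\le\tau_+,\qquad\tau_+^2-\tau_-^2\le Csh^2 .
\]
So $\tau_\pm=h(1+O(s))$. The interval of $G$ lies between those of $\eta_-$ and $\eta_+$, and hence $V_G(p,q)=\zeta_dh^d(1+O(s))$. Comparison with \eqref{eq:defect} gives $s\ge c\alpha\delta$. The hypothesis of Lemma~\ref{lem:lecam} thus holds with $s$ a constant multiple of $\delta$. Taking the decision $g_k$ also shows that $\Delta_A(g_0,g_k)\ge c\delta$.

\emph{Indistinguishability.} Let $P_k$ be the law of the sprinkling of $g_k$, positions included. The observed causal set is the same function of the positions for all $k$. Under $P_0$, the likelihood ratios $dP_k/dP_0$ are independent, since they depend on disjoint regions. They have mean one and second moment
\[
\exp\Big(\rho\,\alpha^2\delta^2h^d\int\psi^2\Big)=\rho^{\alpha^2\int\psi^2},
\]
because $\rho\delta^2h^d=\log\rho$. Consequently
\[
4\TV(P_0,\bar P)^2\le\chi^2(\bar P,P_0)\le m^{-1}\rho^{\alpha^2\int\psi^2}.
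\]
The right side tends to zero if $\alpha^2\int\psi^2<d/(2\beta+d)$. Lemma~\ref{lem:lecam} now gives the lower bound on the risk.

For the last statement, choose $k$ uniformly and draw a point set from $P_k$. With probability tending to one, it is $10d$-faithful for $g_k$, by Proposition~\ref{prop:sprinkle}. Since $\TV(P_0,\bar P)\to0$, it is also $10d$-faithful for $g_0$ with probability tending to one. Any outcome with both properties gives the required causal set. \qed

\subsection{Proof of Corollary~\ref{cor:tau}}

Let $\tau=\tau_g(x,y)>0$. The interior of $M^+$ is globally hyperbolic, so there is a maximizing geodesic $\gamma:[0,1]\to M$ from $x$ to $y$, with $g(\dot\gamma,\dot\gamma)=-\tau^2$ \cite[Chapter 14]{ONeill}. The geodesic equation and \eqref{eq:speed} give $|\ddot t|\le C\dot t^2$. Thus $\dot t$ varies by a bounded factor along $\gamma$. Its mean is at most one, so $|\dot\gamma|\le C$.

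It follows that $\Phi^*g'(\dot\gamma,\dot\gamma)\le-\tau^2+C\delta$. If $\tau^2$ exceeds a large multiple of $\delta$, then $\Phi\circ\gamma$ is a future timelike curve, and
\[
\tau_{g'}(\Phi(x),\Phi(y))^2\ge\tau^2-C\delta .
\]
For smaller $\tau$ this inequality is trivial. The same argument applied to $\Phi^{-1}$ gives the reverse bound. The statement on curvature follows from Theorem~\ref{thm:stab} with $k=2$. \qed

\begin{thebibliography}{99}
\bibitem{AR} L. Asimow and B. Roth. The rigidity of graphs. \emph{Trans. Amer. Math. Soc.} 245, 1978.
\bibitem{BS} A. N. Bernal and M. S\'anchez. Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes. \emph{Comm. Math. Phys.} 257, 2005.
\bibitem{Bombelli} L. Bombelli. Statistical Lorentzian geometry and the closeness of Lorentzian manifolds. \emph{J. Math. Phys.} 41, 2000.
\bibitem{BLMS} L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin. Space-time as a causal set. \emph{Phys. Rev. Lett.} 59, 1987.
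\bibitem{BM} L. Bombelli and D. A. Meyer. The origin of Lorentzian geometry. \emph{Phys. Lett. A} 141, 1989.
\bibitem{Braun} M. Braun. Spacetime reconstruction by order and number. Preprint, 2025.
\bibitem{BG} G. Brightwell and R. Gregory. Structure of random discrete spacetime. \emph{Phys. Rev. Lett.} 66, 1991.
\bibitem{CGLM} F. Chazal, M. Glisse, C. Labru\`ere and B. Michel. Optimal rates of convergence for persistence diagrams in Topological Data Analysis. arXiv:1305.6239, 2013.
\bibitem{HKM} S. W. Hawking, A. R. King and P. J. McCarthy. A new topology for curved space-time which incorporates the causal, differential, and conformal structures. \emph{J. Math. Phys.} 17, 1976.
\bibitem{MRS} S. Major, D. Rideout and S. Surya. On recovering continuum topology from a causal set. \emph{J. Math. Phys.} 48, 2007.
\bibitem{Malament} D. B. Malament. The class of continuous timelike curves determines the topology of spacetime. \emph{J. Math. Phys.} 18, 1977.
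\bibitem{MS} E. Minguzzi and S. Suhr. Lorentzian metric spaces and their Gromov--Hausdorff convergence. \emph{Lett. Math. Phys.} 114, 2024.
\bibitem{Muller} O. M\"uller. On the Hauptvermutung of causal set theory. Preprint, 2025.
\bibitem{Myrheim} J. Myrheim. Statistical geometry. CERN preprint TH-2538, 1978.
\bibitem{Noldus} J. Noldus. A Lorentzian Gromov--Hausdorff notion of distance. \emph{Class. Quantum Grav.} 21, 2004.
\bibitem{ONeill} B. O'Neill. \emph{Semi-Riemannian Geometry}. Academic Press, 1983.
\bibitem{RSS} M. Roy, D. Sinha and S. Surya. Discrete geometry of a small causal diamond. \emph{Phys. Rev. D} 87, 2013.
\bibitem{Stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.
\bibitem{Surya} S. Surya. The causal set approach to quantum gravity. \emph{Living Rev. Relativ.} 22, 2019.
\bibitem{Tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
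\bibitem{Yu} B. Yu. Assouad, Fano, and Le Cam. In \emph{Festschrift for Lucien Le Cam}. Springer, 1997.
\end{thebibliography}

\end{document}
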